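# Connes Distance on Higher-Order Networks: Sharp Bounds, Reconstruction and the Continuum Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Najem, Mrad and Elsayed proposed measuring distances in a simplicial complex by applying Connes' formula to its Dirac operator. They evaluate the formula through one constraint per edge, and these constraints give twice the hop distance. We keep the full commutator norm and determine the geometry it defines. First, we bound this norm above and below by the discrete gradient, with optimal constants that do not depend on the dimension of the complex. Second, we show that the distance depends on the higher simplices, and that its $m\times m$ matrix version determines the whole $m$-skeleton. Third, on any complex whose edges join random points of a closed manifold at distance less than $r$, the rescaled distance converges to an explicit geodesic distance, with a bias of exact order $r\log(1/r)$. Consistent estimates of dimension and scalar curvature follow.

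## 1. Introduction

Simplicial complexes record interactions among groups of nodes, and their Dirac operator couples the signals carried by simplices of adjacent orders [2]. In non-commutative geometry a Dirac operator also defines a distance [3]. Najem, Mrad and Elsayed [1] combined these ideas to assign dimension, curvature and distance to a higher-order network. Their distance is defined by the condition $\|[D,f]\|\le1$, but is computed from separate inequalities on the edges. This leaves three questions open. How large is the actual commutator? Does it see the higher simplices? Does it return a known geometry when the complex is sampled from one?

For graphs, Davies [4] and Requardt [5] computed the commutator norm exactly in a Hilbert space with two directed copies of each edge. Besnard [6] compared Connes and geodesic distances for operators acting on nodes alone, and Knill [7] notes that the Dirac matrix of a complex defines a Connes pseudo-distance once an algebra is chosen. Averaging a node function over simplices is a standard device in the study of essential self-adjointness [8, 9]. In that setting Bartmann and Keller [10] control all orders by an intrinsic metric on the underlying graph. Continuum limits are known for other graph distances, such as the $p$-eikonal distances of Calder and Ettehad [11] and discrete transport distances [12]. We know of no earlier sharp estimate, reconstruction theorem or continuum limit for the distance defined in [1].

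We answer the three questions in Theorems 1, 2 and 4. The main difficulty is that the commutator couples all orders at once, and the dimension of a sampled complex can grow without bound. We handle it by writing the commutator as a weighted sum of exterior multiplications, one for each node. Proofs are collected in the Appendix.

## 2. Structure of Higher-Order Networks

### 2.1. Simplicial complexes and the Dirac operator

Let $\mathcal N$ be a finite connected simplicial complex on a set $\mathcal V$ of at least two nodes. Let $\mathcal G$ be its 1-skeleton, and write $i\sim j$ for adjacent nodes. The oriented $k$-simplices give an orthonormal basis $\{e_\sigma\}$ of a space $\mathcal H_k$, and $\mathcal H=\bigoplus_{k\ge0}\mathcal H_k$. The coboundary $d:\mathcal H_k\to\mathcal H_{k+1}$ is the transposed incidence matrix. As in [1, 2], the Dirac operator is
$$D=d+d^*.$$

### 2.2. Action of node functions

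A real function $f$ on $\mathcal V$ acts on $\mathcal H$ by the averaging rule in the Appendix of [1]:
$$\pi(f)e_\sigma=\Big(\frac1{|\sigma|}\sum_{v\in\sigma}f_v\Big)e_\sigma .$$
We abbreviate $[D,\pi(f)]$ to $[D,f]$. The map $\pi$ is unital and positive but not multiplicative, so we are using a spectral triplet in the operator-system sense of Connes and van Suijlekom [13].

We also need the squared discrete gradient $\Gamma_f$, viewed as a diagonal matrix, and a weighted graph Laplacian $\mathcal L_f$:
$$\Gamma_f(i)=\frac12\sum_{j\sim i}(f_j-f_i)^2,\qquad \langle u,\mathcal L_fu\rangle=\sum_{\{i,j\}\in\mathcal G}(f_j-f_i)^2|u_j-u_i|^2 .$$

## 3. Geometry

### 3.1. Distance à la Connes

For probability measures $\alpha,\alpha'$ on $\mathcal V$, put
$$\operatorname{dist}_{\mathcal N}(\alpha,\alpha')=\sup\{|\alpha(f)-\alpha'(f)|:\ \|[D,f]\|\le1\}.\tag{1}$$
For point masses this is definition (3) of [1]. It is a semidefinite program.

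Let $T_k:\mathcal H_k\to\mathcal H_{k+1}$ be the blocks of $T=[d,\pi(f)]$. The averaging rule gives
$$(T_0u)(i,j)=\frac{(f_j-f_i)(u_i+u_j)}2,\qquad (T_1\omega)(i,j,l)=\sum_{\rm cyclic}\frac{f_j+f_l-2f_i}6\,\omega(j,l).\tag{2}$$
The second formula differs from equation (6) of [1]. Its coefficients sum to zero, but $T_1$ does not vanish.

In [1] the norm condition is replaced by $|f_i-f_j|/2\le1$ for each pair of nodes in a simplex. Every such pair is an edge. Summing along a shortest path bounds the resulting supremum by twice the hop distance, and $f=2\operatorname{hop}(i,\cdot)$ attains the bound. To obtain anything beyond shortest paths, one must keep the operator norm.

### 3.2. The norm of the commutator

On a manifold the commutator norm is the maximum of the gradient. The following theorem is its analogue on an arbitrary complex. Here $D_{\mathcal G}$ is the Dirac operator of the 1-skeleton.

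**Theorem 1.** *For every complex $\mathcal N$ and every real $f$,*
$$\frac12\max\Gamma_f\ \le\ \Big\|\Gamma_f-\frac14\mathcal L_f\Big\|=\|[D_{\mathcal G},f]\|^2\ \le\ \|[D,f]\|^2\ \le\ \Big\|\Gamma_f-\frac1{12}\mathcal L_f\Big\|\ \le\ \max\Gamma_f .\tag{3}$$
*In particular, $\operatorname{dist}_{\mathcal N}\le\operatorname{dist}_{\mathcal G}\le\sqrt2\,\operatorname{dist}_{\mathcal N}$.*

The two outer constants are optimal in every dimension. If $\Gamma_f$ is constant, testing on the constant vector shows that $\|[D,f]\|^2=\Gamma_f$, whichever simplices are filled in. An example is a function equal to $+1$ and $-1$ on two equal halves of a complete graph. For the indicator $\delta_v$ of a node, Lemma 6 gives $\|[D,\delta_v]\|^2=(\deg v+1)/4$, whereas $\max\Gamma_{\delta_v}=\deg v/2$.

### 3.3. What the distance detects

By Theorem 1, the higher simplices change the distance by a bounded factor. Nevertheless, each of them can be detected.

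To see this, let $F$ take values in the Hermitian $m\times m$ matrices and act on $\mathcal H\otimes\mathbb C^m$ by the same averaging rule. Formula (1), with $D\otimes1$, then defines a distance $\operatorname{dist}^{(m)}_{\mathcal N}$, possibly infinite, on the states of the algebra $C(\mathcal V,M_m(\mathbb C))$.

**Theorem 2.** *If two complexes on $\mathcal V$ have the same distance $\operatorname{dist}^{(m)}$, they have the same $m$-skeleton. Hence $\operatorname{dist}^{(m)}$ distinguishes all complexes on $\mathcal V$ of dimension at most $m$.*

The dependence on higher simplices is already visible in the scalar distance between nodes.

**Proposition 3.** *Let $\mathcal N$ consist of the filled triangle $[1,2,3]$ and the edge $[3,4]$. Then $\operatorname{dist}_{\mathcal N}(1,4)<\operatorname{dist}_{\mathcal G}(1,4)$.*

## 4. Case Study: Sampled Manifolds

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, with distance $\mathsf d$. Let $\mu=\rho\,\mathrm{vol}_g$ be a probability measure with smooth positive density. Draw $N\ge2$ independent points $X_1,\dots,X_N$ from $\mu$, and let $\mathcal G$ join two of them when $\mathsf d(X_i,X_j)<r$. The complex $\mathcal N$ may be any complex with this 1-skeleton, for instance the full Vietoris–Rips complex or a Čech complex.

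With $\omega_n$ the volume of the Euclidean unit ball, define
$$\hat g=\frac g\rho,\qquad \kappa^2=\frac{N\omega_nr^{n+2}}{2(n+2)},\qquad \eta=\sqrt{\frac{\log N}{Nr^n}} .$$
Hats refer to the metric $\hat g$, and $\widehat W_1$ is the Wasserstein-1 distance for $\hat{\mathsf d}$. Positive constants $c,C$ depend only on $(M,g,\rho)$ and may change from line to line.

### 4.1. Distance

**Theorem 4.** *Suppose $r,\eta\le c$. With probability at least $1-N^{-2}$, the graph $\mathcal G$ is connected and the following hold for every complex $\mathcal N$ with 1-skeleton $\mathcal G$.*

*(a) For all probability measures $\alpha,\alpha'$ on the sample,*
$$-C(r+\eta)\ \le\ \kappa\operatorname{dist}_{\mathcal N}(\alpha,\alpha')-\widehat W_1(\alpha,\alpha')\ \le\ C\Big(r\log\frac1r+\eta\Big).$$

*(b) There are nodes $i,j$ such that*
$$\kappa\operatorname{dist}_{\mathcal N}(i,j)-\hat{\mathsf d}(X_i,X_j)\ \ge\ c\,r\log\frac1r-C\eta .$$

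Convergence therefore holds whenever $r\to0$ and $Nr^n/\log N\to\infty$, that is, at all scales above the order of the connectivity threshold. When $\eta=o(r\log(1/r))$, the largest error has exact order $r\log(1/r)$.

The limit is $g/\rho$, so densely sampled regions contract. This is also the metric seen by diffusion on the network. Indeed, the graph Laplacian divided by $\kappa^2$ approximates $-\Delta$, where [16]
$$\Delta=\rho^{-1}\operatorname{div}(\rho^2\nabla\,\cdot\,),\tag{4}$$
and $\Delta$ is the Laplace–Beltrami operator of $\hat g$ plus a smooth drift.

### 4.2. Dimension and curvature

The other two features considered in [1] can now be read from ball volumes, following the approach of Hickok and Blumberg [19]. Put $\delta=r\log(1/r)+\eta$ and $s=\delta^{1/5}$, and define
$$\mathcal B_i(s)=\{j:\kappa\operatorname{dist}_{\mathcal N}(i,j)\le s\},\qquad V_i(s)=\sum_{j\in\mathcal B_i(s)}(\deg j)^{-1-n/2}.$$

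**Corollary 5.** *On the event of Theorem 4, uniformly in $i$,*
$$\log_2\frac{|\mathcal B_i(2s)|}{|\mathcal B_i(s)|}=n+O(\delta^{1/5}),\qquad \frac{2(n+2)}{s^2}\Big(1-\frac{V_i(2s)}{2^nV_i(s)}\Big)=\mathrm{Scal}_{\hat g}(X_i)+O(\delta^{2/5}).$$

## 5. Conclusion

With the operator norm retained, the distance defined in [1] is controlled by the discrete gradient, responds to higher simplices, and recovers the geometry of a sampled manifold. Its matrix version is a complete invariant of the complex.

We have not decided whether scalar functions alone determine the complex, or whether the sampling term $\eta$ is optimal. Corollary 5 concerns ball volumes and makes no claim about the heat-kernel fit used for curvature in [1].

## Appendix

### A. The commutator: proof of Theorem 1

Identify $e_\sigma$ with the wedge product of its nodes in the exterior algebra of $\mathbb C^{\mathcal V}$. Let $P$ be the projection onto $\mathcal H$, let $\iota_v^*=e_v\wedge$, and let $\iota_v$ be its adjoint. Then $d=P\sum_v\iota_v^*$ on $\mathcal H$. Define
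$$x_v=\sum_{j\sim v}(f_j-f_v)\,\iota_j^*,\qquad\text{so that}\qquad x_v^2=0,\quad x_vx_v^*+x_v^*x_v=2\Gamma_f(v).$$
Adding a node $j$ to a $k$-simplex $\sigma$ changes the average of $f$ by $\sum_{v\in\sigma}(f_j-f_v)/((k+1)(k+2))$. Since $\iota_j^*$ anticommutes with $\iota_v^*$, we obtain
$$T_k=\frac1{(k+1)(k+2)}\,P\sum_v\iota_v^*\,x_v\,\iota_v .\tag{5}$$
This is a localization at nodes in the spirit of Garland's method [14].

We have $[D,f]=T-T^*$. Conjugating by the unitary equal to $(\sqrt{-1})^k$ on $\mathcal H_k$ shows that this has the same norm as
$$H_f=T+T^*.$$
Conjugating by $(-1)^k$ reverses the sign of $H_f$, so this norm is the largest eigenvalue of $H_f$.

**Lower bounds.** From (2),
$$T_0^*T_0=\Gamma_f-\tfrac14\mathcal L_f,$$
and this matrix has diagonal $\Gamma_f/2$. The operator $H_f$ of the graph has norm $\|T_0\|$ and is a compression of that of $\mathcal N$. This proves (3) up to $\|[D,f]\|^2$.

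**Upper bounds.** The matrix $\Gamma_f-\frac1{12}\mathcal L_f$ lies between $T_0^*T_0\ge0$ and $\Gamma_f$, which gives the last inequality in (3). For nonconstant $f$, rescale so that this matrix has norm $1$. Its diagonal is $\frac56\Gamma_f$, so $\max\Gamma_f\le\frac65$.

Write $x_v=\sqrt{2\Gamma_f(v)}\,y_v$, with $y_v=0$ if $\Gamma_f(v)=0$. Then $y_v=y_vy_v^*y_v$ and $y_v^*y_v+y_vy_v^*\le1$. Hence
$$|\langle\xi',y_v\xi\rangle|\le\|y_v^*\xi'\|\,\|y_v\xi\|\qquad\text{for all }\xi,\xi'.$$
For $\psi=\sum_k\psi_k\in\mathcal H$, put
$$s_k^2=\frac1{k+1}\sum_v\|y_v\iota_v\psi_k\|^2,\qquad t_k^2=\frac1{k+1}\sum_v\|y_v^*\iota_v\psi_k\|^2 .$$
Since $\sum_v\|\iota_v\psi_k\|^2=(k+1)\|\psi_k\|^2$, we have $s_k^2+t_k^2\le\|\psi_k\|^2$.

For $k\ge1$, equation (5) and Cauchy–Schwarz give
$$2|\langle\psi_{k+1},T_k\psi_k\rangle|\le2\sqrt{\frac{2\max\Gamma_f}{(k+1)(k+2)}}\;s_kt_{k+1}\le2\sqrt{\tfrac25}\;s_kt_{k+1}\le\tfrac23\,(s_k^2+t_{k+1}^2).$$
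For $k=0$ there are two bounds on $2|\langle\psi_1,T_0\psi_0\rangle|$. Equation (5) gives $\langle\psi_0,\Gamma_f\psi_0\rangle+t_1^2$, and Cauchy–Schwarz alone gives $\|T_0\psi_0\|^2+\|\psi_1\|^2$. Average these with weights $\frac23$ and $\frac13$, and sum over $k$:
$$\langle\psi,H_f\psi\rangle\le\big\langle\psi_0,(\Gamma_f-\tfrac1{12}\mathcal L_f)\psi_0\big\rangle+\tfrac13\|\psi_1\|^2+\tfrac23\sum_{k\ge1}(s_k^2+t_k^2)\le\|\psi\|^2 .$$
This completes (3). The comparison of distances follows from (1). ∎

### B. Reconstruction: proofs of Theorem 2 and Proposition 3

Write $H_v=H_{\delta_v}$, and write $T(f)$ to show the dependence of $T$ on $f$. Since $d^2=0$, we have $T(f)d=d\pi(f)d$. Therefore, if $w\notin\sigma$ and $\sigma\cup w\in\mathcal N$,
$$T(\delta_w)\,de_\sigma=\pm\frac1{|\sigma|+1}\,de_{\sigma\cup w}.\tag{6}$$

**Lemma 6.** *Let $q=\deg v$. The largest eigenvalue of $H_v$ is $\lambda_v=\frac12\sqrt{q+1}$. It is simple, with eigenvector*
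$$\psi^v=u+2\lambda_v\,de_v,\qquad u=qe_v+\sum_{j\sim v}e_j .$$

*Proof.* For $f=\delta_v$, equation (2) gives $T_0u=\frac{q+1}2de_v$ and $T_0^*de_v=u/2$. Also $T_1de_v=d\pi(\delta_v)de_v=\frac12d^2e_v=0$. Hence $H_v\psi^v=\lambda_v\psi^v$.

Now let $\psi$ be a unit vector orthogonal to $e_v$. The terms of (5) indexed by nodes other than $v$ connect each $\sigma\not\ni v$ only to $\sigma\cup v$, with weight at most $\frac12$. These pairs are disjoint, so they contribute at most $\frac12$ to $\langle\psi,H_v\psi\rangle$. The term indexed by $v$ vanishes for $k=0$, and $x_v=\sqrt q\,y_v$. It therefore contributes at most
$$\frac{\sqrt q}6\sum_{k\ge1}\big(\|y_v\iota_v\psi_k\|^2+\|y_v^*\iota_v\psi_{k+1}\|^2\big)\le\frac{\sqrt q}6 .$$
For $q\ge1$ we have $\frac12+\frac{\sqrt q}6<\lambda_v$. By the min–max principle, the second largest eigenvalue is less than $\lambda_v$. ∎

*Proof of Theorem 2.* Every Hermitian functional that vanishes on the identity is a multiple of a difference of states. By convex duality, the distance therefore determines the seminorm $\|[D\otimes1,\pi(F)]\|$, as observed by Rieffel [15]. As in Appendix A, this seminorm is the largest eigenvalue of $\sum_vH_v\otimes F_v$. Padding with zeros gives the seminorms for all smaller matrix sizes.

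For $w\ne v$, the derivative of the largest eigenvalue of $H_v+tH_w$ at $t=0$ is $\langle\psi^v,H_w\psi^v\rangle/\|\psi^v\|^2$. By (2), it is nonzero exactly when $v\sim w$. So the two complexes have the same edges, and hence the same vectors $\psi^v$.

Suppose they have the same $(k-1)$-skeleton, where $2\le k\le m$. Let $\tau=\sigma\cup\{w,w'\}$, with $\sigma=\{v_1,\dots,v_{k-1}\}$, be a set of $k+1$ nodes whose proper faces all lie in this skeleton. Put $v=v_1$ and $h_a=\delta_{v_{a+1}}$ for $1\le a\le k-2$, and let $h_{k-1}=h$ be arbitrary. Using $k\times k$ matrix units, consider
$$F=\delta_vE_{11}+\sum_{a=1}^{k-1}t_a\,h_a\,(E_{a,a+1}+E_{a+1,a}).$$
By Lemma 6, the largest eigenvalue is analytic near $t=0$.

Let $W=\sum_{a\ge2}t_aH_{h_a}\otimes(E_{a,a+1}+E_{a+1,a})$, and let $\xi$ be $H_{h_1}\psi^v$ placed in the second component of $\mathcal H\otimes\mathbb C^k$. Second-order perturbation theory gives the coefficient of $t_1^2$ as
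$$\langle\xi,(\lambda_v-W)^{-1}\xi\rangle/\|\psi^v\|^2 .$$
Expand the resolvent in powers of $W$. Exactly one closed walk from $2$ on the path $2,\dots,k$ uses every edge twice. The coefficient of $t_1^2\cdots t_{k-1}^2$ is therefore
$$\lambda_v^{-(2k-3)}\,\|H_{h_{k-1}}\cdots H_{h_1}\psi^v\|^2/\|\psi^v\|^2,$$
and this number is the same for both complexes.

Each factor raises the order by at most one. So the components of $H_{h_{k-1}}\cdots H_{h_1}\psi^v$ of order at most $k-1$ depend only on the common skeleton. By (6), the component of order $k$ is a fixed nonzero multiple of $T(h)de_\sigma$, up to sign. Thus $\|T(h)de_\sigma\|^2$ agrees in the two complexes for every $h$.

Polarizing at $\delta_w,\delta_{w'}$ and using (6) again shows that $|\langle de_{\sigma\cup w},de_{\sigma\cup w'}\rangle|$ agrees. This number is $1$ if $\tau$ is a simplex and $0$ otherwise, which completes the induction. ∎

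*Proof of Proposition 3.* Suppose the two distances are equal, and let $f$ be optimal for $\mathcal N$, with $f_4>f_1$. Then $f$ is also optimal for $\mathcal G$, and both commutator norms equal $1$.

The edges on which $f$ varies form a connected graph. By Perron–Frobenius, the top eigenvalue of $T_0^*T_0$ is simple, with an eigenvector $u\ge0$ that is positive on the ends of these edges. The vector $u+T_0u$ maximizes the Rayleigh quotient of $H_f$ on $\mathcal N$, so it is an eigenvector. Hence $T_1T_0u=0$.

The Lagrange condition on $\mathcal G$ says that $(f_j-f_i)(u_i+u_j)^2$ is a flow of positive strength from $1$ to $4$. It follows that $a=f_2-f_1$, $b=f_3-f_2$ and $t=f_4-f_3$ are positive, and that
$$a(u_1+u_2)^2=b(u_2+u_3)^2.$$
So $a-b$ and $u_3-u_1$ have the same sign.

The eigenvalue equations at nodes $1,2,3$ are
$$\begin{aligned}4u_1&=a^2(u_1+u_2)+(a+b)^2(u_1+u_3),\\ 4u_2&=a^2(u_1+u_2)+b^2(u_2+u_3),\\ 4u_3&=b^2(u_2+u_3)+(a+b)^2(u_1+u_3)+t^2(u_3+u_4).\end{aligned}$$
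The second gives $a^2,b^2<4$. Subtracting it from the others gives $(4-b^2)(u_1-u_2)>0$ and $(4-a^2)(u_3-u_2)>0$, so $u_1,u_3>u_2$. If $u_1=u_3$, then $a=b$ and the equations force $t=0$, which is false.

Finally, (2) gives
$$12\,T_1T_0u=a(a+2b)(u_3-u_2)-b(2a+b)(u_1-u_2).$$
Both $a(a+2b)-b(2a+b)=a^2-b^2$ and $u_3-u_1$ are nonzero, and they have the same sign. Hence $T_1T_0u\ne0$, a contradiction. ∎

### C. Sampling and the lower bound in Theorem 4(a)

Put $\varepsilon=r+\eta$. Given $p\in M$, identify $T_pM$ with $\mathbb R^n$ and write
$$z(x)=r^{-1}\exp_p^{-1}x,\qquad z_j=z(X_j),\qquad Q=N\rho(p)r^n .$$
Let $B_s$ be the Euclidean ball of radius $s$ about the origin.

**Lemma 7.** *With probability at least $1-N^{-2}$, for all $p,x$ with $\mathsf d(p,x)\le4r$, all $0<s\le4$ and all $G\in C^n(\mathbb R^n)$,*
$$\Big|\frac1Q\sum_{j:\,\mathsf d(x,X_j)<sr}G(z_j)-\int_{|y-z(x)|<s}G(y)\,dy\Big|\le C\varepsilon\,\|G\|_{C^n(B_9)} .$$

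*Proof.* Fix a finite atlas such that every ball of radius $10r$ lies in a chart. Consider the sets $S$ obtained by intersecting a geodesic ball of radius at most $4r$ with a coordinate orthant $\{y\ge t\}$. Round the center, radius and corner to nets of mesh $1/N$. This gives at most $N^C$ pairs of sets such that each $S$ satisfies $S^-\subset S\subset S^+$ for one pair, with $\mu(S^+\setminus S^-)\le C/N$ and $\mu(S^+)\le Cr^n$.

Bernstein's inequality and a union bound show that, with the stated probability, the empirical measure of every $S$ differs from $\mu(S)$ by at most $C\eta r^n$.

Cut $G$ off between $B_8$ and $B_9$, and express it in the chart as $\tilde G$. Then
$$\tilde G(y)=\int\mathbf 1_{y\ge t}\,\partial_1\cdots\partial_n\tilde G(t)\,dt,\qquad \|\partial_1\cdots\partial_n\tilde G\|_{L^1}\le C\|G\|_{C^n(B_9)}.$$
So the sum is within $C\eta\|G\|_{C^n(B_9)}$ of the corresponding integral over the geodesic ball. In normal coordinates on this ball, the metric and density are constant up to factors $1+O(r)$, which accounts for the remaining error. ∎

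From now on we work on this event. Omitting one term from the sum costs $O(1/Q)=O(\varepsilon)$ times $\sup|G|$, so the lemma applies to sums over neighbors. Every ball of radius between $r/4$ and $4r$ contains between $cNr^n$ and $CNr^n$ sample points. In particular, $\mathcal G$ is connected.

Introduce the measure $\mathfrak m$ and the probability density $\vartheta$ by
$$d\mathfrak m=\frac{n+2}{\omega_n}\mathbf 1_{B_1}dz,\qquad \vartheta(z)=\frac{n+2}{2\omega_n}(1-|z|^2)_+ .$$
Then
$$\int zz^{\top}d\mathfrak m=I,\qquad \nabla(\vartheta*\Psi)(z)=\int y\,\Psi(z+y)\,d\mathfrak m(y),\qquad \frac{r^2}{2\kappa^2}=\rho(p)\,\frac{n+2}{\omega_nQ}.\tag{7}$$
The use of $\vartheta$ to relate graph differences to gradients comes from Burago, Ivanov and Kurylev [17].

**The lower bound.** Let $\phi$ be 1-Lipschitz for $\hat{\mathsf d}$. Fix $\beta_0>0$ with $e^{2\beta_0}-1\le n^{-1/2}$, and let $\zeta$ be the probability density proportional to $\exp(-\beta_0\sqrt{1+|y|^2})$. Define
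$$f(x)=\int_{T_xM}\phi(\exp_xry)\,\zeta(y)\,dy .$$
Then $\|f-\phi\|_\infty\le Cr$.

Fix $p=X_i$, and put $\Phi(y)=\phi(\exp_pry)$, $v=\nabla\Phi$ and $\Psi=\zeta*\Phi$. Gronwall's inequality for Jacobi fields, and the Lipschitz bound on $\log\rho$, give
$$|v(y)|\le r\rho(p)^{-1/2}e^{Cr|y|}.\tag{8}$$
For $|z|\le1$, identify the tangent spaces at $p$ and $\exp_prz$ by parallel transport. The points $\exp_{\exp_prz}(ry)$ and $\exp_p(r(z+y))$ agree to first order in $(rz,ry)$, so their distance is at most $Cr^2(1+|y|)^2$. Therefore
$$f(\exp_prz)=\Psi(z)+O(r^2).$$

Put $\Theta=\vartheta*\zeta$, $\Theta_z(y)=\int_0^1\zeta(y-tz)\,dt$ and $\bar v=\int v\,\Theta$. By (7), $\bar v\cdot z$ is the orthogonal projection of $\Psi(z)-\Psi(0)$ onto the linear functions in $L^2(\mathfrak m)$. The remainder is
$$\Psi(z)-\Psi(0)-\bar v\cdot z=z\cdot\int(v-\bar v)(\Theta_z-\Theta).$$
Both $\Theta_z$ and $\Theta$ lie between $e^{-\beta_0}\zeta$ and $e^{\beta_0}\zeta$, so $|\Theta_z-\Theta|\le n^{-1/2}\Theta$. Using $\int|z|^2d\mathfrak m=n$ and then (8), we get
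$$\int(\Psi-\Psi(0))^2\,d\mathfrak m\le|\bar v|^2+\int|v-\bar v|^2\,\Theta=\int|v|^2\,\Theta\le\frac{r^2}{\rho(p)}(1+Cr).$$

Each derivative of $\zeta$ is bounded by a multiple of $\zeta$, so $\|(\Psi-\Psi(0))^2\|_{C^n(B_9)}\le Cr^2$. Lemma 7 and (7) now give $\Gamma_f(i)\le\kappa^2(1+C\varepsilon)$. By Theorem 1, $\|[D,f]\|\le\kappa(1+C\varepsilon)$. Taking the supremum over $\phi$ and using Kantorovich duality proves the lower bound. ∎

### D. The upper bound in Theorem 4(a)

We first prove a continuum estimate. Its proof is a stationary version of the Schrödinger bridge calculation, which balances kinetic energy against Fisher information [18]. Write $|\hat\nabla F|^2=\rho|\nabla F|^2$.

**Lemma 8.** *Let $0<h\le c$. Suppose $F$ is smooth, $|\hat\nabla F|\le2$, and*
$$\int|\hat\nabla F|^2u^2\,d\mu\le\int\big(u^2+h^2|\hat\nabla u|^2\big)\,d\mu\quad\text{for all smooth real }u.$$
*Then $F(y)-F(x)\le\hat{\mathsf d}(x,y)+Ch\log(1/h)$ for all $x,y$.*

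*Proof.* Choose a smooth $a_0$ with $\mathbf 1_{\hat B(x,h)}\le a_0\le\mathbf 1_{\hat B(x,2h)}$, and choose $b_0$ in the same way around $y$. With $\Delta$ as in (4), solve
$$(1-h^2\Delta)a=a_0,\qquad(1-h^2\Delta)b=b_0 .$$
The maximum principle gives $0<a,b\le1$. Comparison with a small multiple of a bump function supported in $\hat B(x,h)$ gives $a\ge c$ on $\hat B(x,h/2)$.

Let $s=\hat{\mathsf d}(x,\cdot)$. By the Laplacian comparison theorem [21, Ch. I], there is a constant $\gamma>0$ such that $\Delta s\le\gamma/s$ on $M\setminus\{x\}$ in the sense of distributions. The decreasing function $w(s)=(h/s)^\gamma e^{-s/h}$ then satisfies
$$\Delta w\ge w''+\gamma w'/s\ge w/h^2 .$$
Hence $a\ge cw$ where $s\ge h/2$. It follows that
$$-\log a\le\hat{\mathsf d}(x,y)/h+C\log(1/h)\quad\text{on the support of }b_0,\tag{9}$$
and the same bound holds for $-\log b$ on the support of $a_0$.

Put $Z=\int a_0b\,d\mu=\int ab_0\,d\mu$. Define probability measures $\nu_x=a_0b\,\mu/Z$ and $\nu_y=ab_0\,\mu/Z$, and set
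$$\varphi=\log\frac ba,\qquad I=\int ab\,d\mu,\qquad E_\pm=h^2\int|\hat\nabla(\log b\pm\log a)|^2\,ab\,d\mu .$$
Integration by parts gives, for every smooth $G$,
$$Z(\nu_y-\nu_x)(G)=h^2\int\langle\hat\nabla G,\hat\nabla\varphi\rangle\,ab\,d\mu .\tag{10}$$
It also gives $E_+-E_-=4h^2\int\langle\hat\nabla a,\hat\nabla b\rangle\,d\mu=4(Z-I)$.

Apply (10) to $F$, and use the hypothesis with $u=\sqrt{ab}$:
$$Z(\nu_y-\nu_x)(F)\le h\int|\hat\nabla F|^2ab\,d\mu+\frac h4E_-\le h\Big(I+\frac{E_++E_-}4\Big)=h\Big(Z+\frac{E_-}2\Big).$$
Applying (10) to $\varphi$, and using $a,b\le1$ and (9), gives
$$E_-/Z=(\nu_y-\nu_x)(\varphi)\le2\hat{\mathsf d}(x,y)/h+C\log(1/h).$$
Finally, $\nu_x$ and $\nu_y$ are supported within $2h$ of $x$ and $y$, and $F$ is 2-Lipschitz. ∎

Now let $f$ be a node function with $\|[D,f]\|\le\kappa$. Theorem 1 gives
$$\Gamma_f\le2\kappa^2,\qquad \sum_i\Gamma_f(i)U_i^2\le\kappa^2\sum_iU_i^2+\frac14\langle U,\mathcal L_fU\rangle\quad\text{for all real }U.\tag{11}$$
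Adjacent nodes $i,j$ have at least $cNr^n$ common neighbors. Summing $(f_i-f_j)^2\le2(f_i-f_l)^2+2(f_l-f_j)^2$ over these neighbors $l$ gives $|f_i-f_j|\le Cr$. By chaining, this bound holds whenever $\mathsf d(X_i,X_j)\le4r$.

**Interpolation.** Let $\theta$ be a smooth radial probability density supported in $B_1$, and put $K=\vartheta*\theta$. Define a smooth function on $M$ by
$$F(p)=\frac{\sum_jK(z_j)f_j}{\sum_jK(z_j)} .$$
The denominator is $Q(1+O(\varepsilon))$. The numbers $\phi_j=(f_j-F(p))/r$ are bounded for $|z_j|\le2$. In particular, $|F(X_i)-f_i|\le Cr$.

Since $K$ is radial, the gradient of $K(z_j)$ with respect to $p$ is $-r^{-1}(\nabla K)(z_j)$. Thus
$$\nabla F(p)=-\frac1Q\sum_j\phi_j\nabla K(z_j)+O(\varepsilon).$$
By (7) and Lemma 7, for $|z_j|<2$,
$$-\nabla K(z_j)=\frac{n+2}{\omega_nQ}\sum_{i\sim j}(z_j-z_i)\,\theta(z_i)+O(\varepsilon).$$
For $|z_j|\ge2$, both the left side and the sum vanish. Exchange the two sums. Lemma 7 gives $Q^{-1}\sum_{j\sim i}(z_j-z_i)=O(\varepsilon)$, so we may replace $\phi_j$ by $\phi_j-\phi_i$. The result is
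$$\nabla F(p)=\frac1Q\sum_i\theta(z_i)Y_i+O(\varepsilon),\qquad Y_i=\frac{n+2}{\omega_nQ}\sum_{j\sim i}\frac{f_j-f_i}r\,(z_j-z_i).$$

Cauchy–Schwarz in each direction, with (7) and Lemma 7, gives $\rho(p)|Y_i|^2\le(1+C\varepsilon)\Gamma_f(i)/\kappa^2$. Jensen's inequality then yields
$$|\hat\nabla F(p)|^2\le\frac1Q\sum_i\theta(z_i)\frac{\Gamma_f(i)}{\kappa^2}+C\varepsilon\le3.\tag{12}$$

**Transfer of (11).** The measure $r^{-n}\theta(z_i(p))\,d\mathrm{vol}_g(p)$ has mass $1+O(r)$. Normalize it to a probability measure $\nu_i$. For smooth $u$, put $U_i=\|u\|_{L^2(\nu_i)}$. Lemma 7 gives
$$\frac1N\sum_iU_i^2\le(1+C\varepsilon)\int u^2\,d\mu .$$
Let $\bar u$ be the mean of $u$ on $B(X_i,2r)$. For $j=i$ or $j\sim i$ we have $\big|U_j-|\bar u|\big|\le\|u-\bar u\|_{L^2(\nu_j)}$. The Poincaré inequality therefore gives
$$(U_i-U_j)^2\le Cr^{2-n}\int_{B(X_i,2r)}|\nabla u|^2\,d\mathrm{vol}_g .$$
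Using $\Gamma_f\le2\kappa^2$ and the upper bound on the number of points in a ball, we obtain
$$\frac{\langle U,\mathcal L_fU\rangle}{N\kappa^2}\le Cr^2\int|\hat\nabla u|^2\,d\mu .$$

Multiply (12) by $u^2$, integrate against $\mu$, and apply (11):
$$\int|\hat\nabla F|^2u^2\,d\mu\le(1+C\varepsilon)\int u^2\,d\mu+Cr^2\int|\hat\nabla u|^2\,d\mu .$$
Lemma 8 now applies to $F/\sqrt{1+C\varepsilon}$, with $h=Cr$. Hence, for all $i,j$,
$$f_j-f_i\le\hat{\mathsf d}(X_i,X_j)+C\big(r\log(1/r)+\eta\big).$$
Integrating against an optimal coupling of $\alpha$ and $\alpha'$ proves the upper bound. ∎

### E. Sharpness: proof of Theorem 4(b)

The matrix $\Gamma_f-\frac1{12}\mathcal L_f$ is symmetric with nonnegative entries. By Theorem 1 and the Schur test, every positive vector $u$ gives
$$\frac{\|[D,f]\|^2}{\kappa^2}\le\max_iE_i,\qquad E_i=\frac1{2\kappa^2}\sum_{j\sim i}(f_j-f_i)^2\Big[1+\frac16\Big(\frac{u_j}{u_i}-1\Big)\Big].\tag{13}$$
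We construct $f$ and $u$ with $E_i\le1+C\varepsilon$, such that $f$ increases between two nodes by more than their distance.

Fix $s_0$ with $4s_0$ below the injectivity radius of $\hat g$. Take sample points $x,y$ with $\ell=\hat{\mathsf d}(x,y)\in[\ell_0/2,\ell_0]$, where $\ell_0\le s_0/2$ is a small constant. For constants $R\ge1$ and $\beta,t\in(0,1]$, to be chosen, put
$$A_x=\sqrt{R^2r^2+\hat{\mathsf d}(x,\cdot)^2},\qquad q=\frac{A_x+A_y}2,\qquad w=\frac r{A_x}+\frac r{A_y}\le\frac2R,$$
with $A_y$ defined likewise. Set
$$f=\frac{A_x-A_y}2+t\,r\log\frac{A_x}{A_y},\qquad u=e^{-\beta q/r}.$$
The constants below are independent of $R,\beta,t$ as long as $Rr\le1$.

On $\hat B(x,3s_0)$, the Hessian of $\frac12\hat{\mathsf d}(x,\cdot)^2$ is $\hat g+O(\hat{\mathsf d}(x,\cdot)^2)$. Therefore
$$|\hat\nabla A_x|\le1,\qquad\nabla^2A_x=\frac{\hat g-dA_x\otimes dA_x}{A_x}+O(1),\qquad|\nabla^3A_x|\le\frac C{A_x^2},$$
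and the same holds for $A_y$.

Let $p=X_i\in\hat B(x,3s_0/2)$. For $|z|\le1$, Taylor's formula gives
$$\frac{f(\exp_prz)-f(p)}r=\nabla f\cdot z+S_f(z)+O(w^2),$$
$$\frac{q(\exp_prz)-q(p)}r=\nabla q\cdot z+S(z)+O(w^2+r),$$
with all coefficients evaluated at $p$. The quadratic forms $S_f$ and $S$ have size $O(w)$. Moreover $S\ge0$ and $\operatorname{tr}S\ge cw$, because $n\ge2$.

For bounded $Y$ we have $e^{-\beta Y}-1\le-\beta Y+C\beta^2Y^2$. Each summand of (13), divided by $r^2$, is therefore at most
$$(\nabla f\cdot z)^2\Big(1-\frac\beta6S(z)\Big)+O(\beta^2|\nabla q|^2+w^2+r)$$
plus an odd polynomial in $z=z_j$ with bounded coefficients. The odd polynomial has zero integral against $\mathfrak m$, and
$$\int(e\cdot z)^2S(z)\,d\mathfrak m=\frac{|e|^2\operatorname{tr}S+2S(e)}{n+4}.$$
Lemma 7 and (7) now give constants $c_1,C_1>0$ such that
$$E_i\le|\hat\nabla f|^2(1-c_1\beta w)+C_1\big(\beta^2|\hat\nabla q|^2+w^2+\varepsilon\big).$$

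The parallelogram identity gives $|\hat\nabla f|^2\le1-|\hat\nabla q|^2+2tw+w^2$. Choose $\beta$ with $C_1\beta^2\le\frac12$ and $c_1\beta\le\frac14$. Then
$$E_i\le1-c_1\beta w+2tw+(C_1+1)w^2+C_1\varepsilon .$$
Taking $t=c_1\beta/4$ and $R$ large gives $E_i\le1+C_1\varepsilon$.

To treat the remaining nodes, multiply $f$ by a fixed cutoff equal to $1$ on $\hat B(x,2s_0)$ and supported in $\hat B(x,3s_0)$. On the annulus $s_0\le\hat{\mathsf d}(x,\cdot)\le3s_0$, smooth dependence on $y$ gives $|f|+|\nabla f|\le C\ell$. Also $u_j/u_i\le C$ on every edge, since $q$ is 1-Lipschitz for $\hat{\mathsf d}$. So $E_i\le C\ell_0^2\le1$ outside $\hat B(x,3s_0/2)$, once $\ell_0$ is small.

Thus $\|[D,f]\|\le\kappa(1+C\varepsilon)$, while
$$f(y)-f(x)\ge\ell-Rr+2t\,r\log\frac\ell{Rr}.$$
Since $\ell\ge\ell_0/2$, and $\ell_0,R,t$ are now fixed, this proves (b) for small $r$. ∎

### F. Dimension and curvature: proof of Corollary 5

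By Theorem 4(a), the set $\mathcal B_i(s)$ lies between the sets of sample points in $\hat B(X_i,s-C\delta)$ and $\hat B(X_i,s+C\delta)$.

Take $x=p$, radius $r$ and $G=1$ in Lemma 7, and integrate over $p$. For a fixed smooth positive function $H$, this shows that $N^{-1}\sum_{j\in\mathcal B_i(s)}H(X_j)$ lies between
$$(1-C\varepsilon)\int_{\hat B(X_i,s-C\delta)}H\,d\mu\qquad\text{and}\qquad(1+C\varepsilon)\int_{\hat B(X_i,s+C\delta)}H\,d\mu .$$
It therefore equals $(1+O(s^4))\int_{\hat B(X_i,s)}H\,d\mu$, since $\delta/s=s^4$. The same holds at radius $2s$. The choice $H=1$ gives the dimension estimate.

For curvature, take $H=\rho^{-1-n/2}$, so that $H\mu=\mathrm{vol}_{\hat g}$. Lemma 7 gives $\deg j=N\omega_nr^n\rho(X_j)(1+O(\varepsilon))$. Hence $V_i(2s)/V_i(s)$ equals the ratio of the corresponding $\hat g$-volumes, up to a factor $1+O(s^4)$. The expansion [20]
$$\mathrm{vol}_{\hat g}\hat B(p,s)=\omega_ns^n\Big(1-\frac{\mathrm{Scal}_{\hat g}(p)}{6(n+2)}s^2+O(s^4)\Big)$$
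then gives the second estimate, with error $O(s^2)=O(\delta^{2/5})$. ∎
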